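\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\mc}{\mathcal}
\newcommand{\Min}{M_{\mathrm{in}}}
\newcommand{\MB}{M_{\mathrm{B}}}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\title[On the endpoint of black hole evaporation]{On the endpoint of black hole evaporation in the CGHS model: Regularity, positivity, and universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the semiclassical equations of Callan, Giddings, Harvey, and Strominger, which describe the formation and evaporation of a two--dimensional black hole with back reaction. Based on numerics, Ashtekar, Pretorius, and Ramazano\u{g}lu conjectured that the Bondi mass stays nonnegative and that all macroscopic black holes end with the same mass. We prove positivity and universality. As the initial mass tends to infinity, with the duration of the collapse bounded, the Bondi mass and the radiated flux converge to curves which do not depend on the collapsing matter, and the final mass converges to a positive constant. We also prove that future null infinity is incomplete and that the curvature and the flux are finite on the last ray. In particular, the thunderbolt singularity predicted by Hawking and Stewart does not occur.
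\end{abstract}

\maketitle

\section{Introduction}

Let $g$ be a two--dimensional Lorentzian metric with scalar curvature $R$ and let $\phi,f_1,\dots,f_N$ be real functions. The dilaton gravity of Callan, Giddings, Harvey, and Strominger (CGHS) \cite{CGHS} is defined, in suitable units, by the action
$$ \int \Big[e^{-2\phi}\big(R+4(\nabla\phi)^2+4\big)-\frac12\sum_{i=1}^N(\nabla f_i)^2\Big]\,d\mathrm{vol}_g. $$
We choose null coordinates with $g=-e^{2\rho}\,du\,dv$ and set
$$ w:=e^{-2\phi},\qquad \Theta:=we^{2\rho}. $$
The function $w$ plays the role of the area of the symmetry spheres in general relativity. If the fields $f_i$ are quantized and $N$ is large, their back reaction is given by the trace anomaly and one obtains the \emph{semiclassical} (or \emph{mean field}) \emph{CGHS equations}
\begin{equation}
\label{eq:main}
w_{uv}+\Theta=-\kappa\rho_{uv},\qquad w\,(\log\Theta)_{uv}=\kappa\rho_{uv},\qquad \kappa=\tfrac{N\hbar}{12},
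\end{equation}
see \cite{CGHS}, \cite{APR2}. The matter enters through the data. It falls in from past null infinity $u=-\infty$ with an energy flux $T(v)\geq0$ that is switched on at $v=0$, and its total mass is $M=\int T$.

It is instructive to look at the classical case $\kappa=0$ first. The solution is then
\begin{equation}
\label{eq:classical}
\Theta_0=e^{v-u},\qquad w_0=e^{v-u}-P(v),\qquad P(v):=\int_{[0,v]}\big(e^{v-v'}-1\big)T(v')\,dv'.
\end{equation}
For $T=0$ this is flat space. For $T\neq0$ it is a black hole of mass $M$ which exists forever. If $\kappa>0$, one prescribes the values \eqref{eq:classical} on $v=0$ and as $u\to-\infty$. The black hole now emits Hawking radiation \cite{Hawking} and shrinks. By rescaling $(w,\Theta,T)$ and shifting $u$ we may assume that
$$ \kappa=1, $$
and we do so from now on. Solving Eq.~\eqref{eq:main} for $\rho_{uv}$ gives
\begin{equation}
\label{eq:R}
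\rho_{uv}=\frac{w\Theta+w_uw_v}{2w(w-1)},\qquad R=8e^{-2\rho}\rho_{uv}=\frac{4}{w-1}\Big(w+\frac{w_uw_v}{\Theta}\Big).
\end{equation}
Thus, the system is singular at $w=1$, as was noticed in \cite{BDDO}, \cite{RST1}. Initially, the singularity is hidden behind the apparent horizon $\{w_v=0\}$, and one would like to know how the evaporation ends.

Several modifications of Eq.~\eqref{eq:main} can be solved in closed form \cite{BC}, \cite{deAlwis}, \cite{RST2}. For the original equations no such solution is known, and the endpoint has been studied numerically. Hawking and Stewart \cite{HS} concluded from their computations that the singularity spreads out to infinity along a spacelike or null curve, which they called a \emph{thunderbolt}. The simulations in \cite{Lowe}, \cite{PS} showed instead that the apparent horizon meets the singularity at a finite point. The outgoing null ray which starts at this point is called the \emph{last ray}. Thunderbolts have recently been reported in a four--dimensional model \cite{LT}, and a general singularity theorem for evaporating black holes can be found in \cite{EN}.

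The most detailed picture is due to Ashtekar, Pretorius, and Ramazano\u{g}lu \cite{APR1}, \cite{APR2}. They work with the Bondi mass $\MB$ introduced by Ashtekar, Taveras, and Varadarajan \cite{ATV}. Their high precision computations led to the following conjectures, which they proposed as problems in geometric analysis.
\begin{enumerate}
\item[(a)] The curvature is finite on the last ray.
\item[(b)] The spacetime is asymptotically flat at future null infinity, and the latter is future incomplete.
\item[(c)] The Bondi mass is nonnegative.
\item[(d)] For macroscopic black holes that form promptly, the late evolution of the Bondi mass and the flux is \emph{universal}. In particular, the mass on the last ray depends neither on $M$ nor on the shape of $T$.
\end{enumerate}
Whether the flux is finite on the last ray could not be decided numerically \cite[Fig.~3]{APR1}. We are not aware of an earlier proof of any of these statements.

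In the present paper we consider fluxes $T$ which are supported in an interval $[0,L]$. We prove (a), (b), (c), and the finiteness of the flux whenever a black hole is present at $v=L$ (Theorem \ref{thm:end}). This includes the shock waves $T=M\delta_0$ of \cite{CGHS} for all $M>0$, and arbitrary profiles if $M$ is large in terms of $L$. We prove (d) in the form of a limit theorem as $M\to\infty$ with $L$ bounded (Theorem \ref{thm:univ}). The limit of the final mass is shown to be positive, but we do not compute it. Its numerical value according to \cite{APR2} is $0.864\,N\hbar/24$, i.e., $0.432$ in our units. We make no statement about the future of the last ray.

\subsection{Outline of the paper}
In Sec.~\ref{sec:ivp} we construct the maximal development and derive two structural facts. First, there is a quasi--local mass $\mu$ which satisfies a Riccati equation along outgoing rays, and this equation preserves positivity. Second, a certain combination of the unknowns solves an equation of Liouville type with a monotone coefficient. This yields a convexity inequality outside the apparent horizon which remains valid arbitrarily close to the singularity. In Sec.~\ref{sec:end} we use this inequality to control the endpoint, where no small parameter is available. All constants are tracked in terms of the state on a single ingoing ray. In Sec.~\ref{sec:univ} we turn to large black holes. In coordinates that move with the horizon, and with the size of the black hole as the time variable, the evolution is a contraction in a weighted norm. Consequently, two large black holes are exponentially close by the time they have shrunk to a fixed size. The uniform bounds of Sec.~\ref{sec:end} allow us to carry this information to the last ray.

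\subsection{Notations and conventions}
Lines of constant $u$ are called outgoing rays and lines of constant $v$ ingoing rays. Subscripts $u,v,r,s,x,z$ denote derivatives, and a derivative with respect to $v$ is always taken along an outgoing ray. A prime on a function of one variable is the derivative with respect to that variable. We write $a\lesssim b$ for $a\leq Cb$, $a=O(b)$ for $|a|\lesssim b$, and $a\simeq b$ for $a\lesssim b\lesssim a$. The admissible dependence of $C$ is specified where these symbols are used.

\section{The initial value problem}
\label{sec:ivp}

\subsection{The solution near past null infinity}
Let $L\geq0$. A \emph{profile of duration $L$} is a measure $T=M_0\delta_0+T_1$, where $M_0\geq0$ and $T_1\in C^\infty[0,\infty)$ is nonnegative and vanishes on $[L,\infty)$. We set $\Min(v):=M_0+\int_0^vT_1$ and assume that the mass $M:=\Min(L)$ is positive. Note that $P\geq0$ and
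\begin{equation}
\label{eq:w0}
\partial_vw_0=w_0-\Min.
\end{equation}
We look for a solution of the form $w=w_0+\varphi$, $\Theta=e^\omega\Theta_0$.

\begin{lemma}
\label{lem:past}
Let $\ell\geq L$, $\ell>0$, and replace $u$ by the coordinate $s:=w_0(u,\ell)$. There exists a constant $C_\ell$, depending only on $\ell$, such that Eq.~\eqref{eq:main} has a unique smooth solution on the strip $0\leq v\leq\ell$, $s\geq\max\{\frac M2,C_\ell\}$ with $\varphi=\omega=0$ on $v=0$ and
\begin{equation}
\label{eq:past}
|(s\partial_s)^i\partial_v^j\varphi|+s\,|(s\partial_s)^i\partial_v^j\omega|\lesssim\frac Ms,\qquad i,j\geq0.
\end{equation}
For $j\leq1$ the implicit constant depends only on $i$ and $\ell$.
\end{lemma}

\begin{proof}
By Eq.~\eqref{eq:w0} we have $e^{-\ell}s\leq e^{-v}w_0\leq e^{-\ell}s+M$. Since $M\leq2s$, it follows that $w_0\simeq s$ and $|\partial_vw_0|\lesssim s$, with constants depending on $\ell$. With $q:=\partial_sw_0=e^{v-\ell}$, Eq.~\eqref{eq:main} is equivalent to
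$$ \varphi_{sv}=q(e^\omega-1)+\mc K,\qquad \omega_{sv}=-\frac{\mc K}{w},\qquad
\mc K:=\frac{q\,[\Min+\varphi-\varphi_v+w(e^\omega-1)]-\varphi_sw_v}{2w(w-1)}. $$
We apply $-\int_s^\infty\int_0^v$ to the right--hand sides and regard the result as a fixed point problem in the norms
$$ \|\varphi\|:=\sup\frac sM\big(|\varphi|+|\varphi_v|+s|\varphi_s|\big),\qquad \|\omega\|:=\sup\frac{s^2}M|\omega|. $$
Suppose that $\|\varphi\|\leq a$ and $\|\omega\|\leq b$. Then the numerator of $\mc K$ equals $q\Min+O_{a,b}(M/s)$. If $C_\ell$ is large in terms of $a$ and $b$, we obtain $|\mc K|\leq CM/s^2$ with $C$ independent of $a,b$. The image $(\hat\varphi,\hat\omega)$ therefore satisfies $\|\hat\omega\|\leq C'$ and $\|\hat\varphi\|\leq C'(1+b)$, and the choice $b=C'$, $a=C'(1+b)$ gives an invariant set. For differences we have $|\delta\mc K|\lesssim Ms^{-3}(\|\delta\varphi\|+\|\delta\omega\|)$ and thus,
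$$ \|\delta\hat\omega\|\lesssim C_\ell^{-1}(\|\delta\varphi\|+\|\delta\omega\|),\qquad \|\delta\hat\varphi\|\lesssim\|\delta\omega\|+C_\ell^{-1}\|\delta\varphi\|. $$
For large $C_\ell$ this is a contraction with respect to $\|\varphi\|+C_\ell^{1/2}\|\omega\|$. The same estimate for large $s$, combined with uniqueness for the Goursat problem, gives uniqueness. The higher derivatives are obtained inductively in the usual way. They solve linear integral equations whose homogeneous part is again a contraction, also if the weights contain additional powers of $s$. Derivatives of $\Min$ occur only for $j\geq2$.
\end{proof}

Since $\ell$ is arbitrary and $2\rho=\omega-\log(1+(\varphi-P)e^{u-v})$, we see that $\rho$ and all of its derivatives tend to zero as $u\to-\infty$, locally uniformly in $v\geq0$. Moreover, $w_v/w\to1$ and $w_u/w\to-1$.

On $v=0$ we have $w=e^{-u}$, so that $w>1$ means $u<0$. We call $\mc D\subset(-\infty,0)\times[0,\infty)$ a past set if $(u,v)\in\mc D$ implies $(-\infty,u]\times[0,v]\subset\mc D$. From now on $\mc D$ denotes the \emph{maximal development}, i.e., the largest relatively open past set to which the solution of Lemma \ref{lem:past} extends smoothly with $w>1$ and with the data \eqref{eq:classical} on $v=0$. It exists by uniqueness for the Goursat problem.

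\subsection{Adapted variables}
Following \cite{BC}, \cite{deAlwis}, we introduce
$$ \chi:=\rho+w,\qquad \Omega=\Omega(w):=\int_1^w\sqrt{1-1/w'}\,dw'. $$
By Eqs.~\eqref{eq:main} and \eqref{eq:R}, these functions satisfy
\begin{equation}
\label{eq:semi}
\chi_{uv}=-\Theta,\qquad \Omega_{uv}=-\gamma\Theta,\qquad \Theta=we^{2\chi-2w},\qquad \gamma:=\frac{2w-1}{2\sqrt{w(w-1)}}.
\end{equation}
In particular, $\chi_u$, $\Omega_u$, and $w_u$ are negative in $\mc D$, since this is so on $v=0$. If we write $w=\cosh^2\alpha$ with $\alpha>0$, then
\begin{equation}
\label{eq:alpha}
\Omega'=\tanh\alpha,\qquad \gamma=\coth2\alpha,\qquad 2(w-\Omega)=2\alpha+1+e^{-2\alpha}.
\end{equation}
We record some elementary consequences, in which all constants are absolute:
\begin{equation}
\label{eq:elem}
\begin{gathered}
k:=\gamma\Omega'=1-\frac1{2w},\qquad 0<\gamma-1\leq\frac{\gamma}{w^2},\qquad \gamma\lesssim1+\Omega^{-1/3},\\
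w\simeq1+\Omega,\qquad w-\Omega\lesssim1+\log w,\qquad we^{2\Omega-2w}\simeq1.
\end{gathered}
\end{equation}

\begin{lemma}
\label{lem:cont}
Let $u_1<0$, $v_1>0$, and suppose that $(-\infty,u_1)\times[0,v_1)\subset\mc D$. If $\Omega$ has a positive lower bound on this set, then $(u_1,v_1)\in\mc D$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:past} there exists a $u_0<u_1$ with $(u_0,v_1+1)\in\mc D$. Since $\chi_{uv}$ and $\Omega_{uv}$ are negative, $\chi$ and $\Omega$ are bounded from above on $[u_0,u_1)\times[0,v_1)$ in terms of their values on $u=u_0$ and $v=0$. Hence, the right--hand sides in Eq.~\eqref{eq:semi} are bounded and $(\chi,\Omega)$ stays in a compact subset of $\mathbb R\times(0,\infty)$. The nonlinearity is smooth there and contains no derivatives. Thus, the solution extends by the local theory for the Goursat problem.
\end{proof}

\begin{lemma}
\label{lem:constr}
In $\mc D$ we have the constraint equations
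\begin{equation}
\label{eq:constr}
\chi_{uu}=\chi_u^2-\Omega_u^2,\qquad \chi_{vv}=\chi_v^2-\Omega_v^2-T_1.
\end{equation}
\end{lemma}

\begin{proof}
Since $\Theta_v=2\Theta(\chi_v-\gamma\Omega_v)$, Eq.~\eqref{eq:semi} shows that
$$ \chi_{vv}-\chi_v^2+\Omega_v^2=w_{vv}-w_v(1+\omega_v)+\rho_{vv}-\rho_v^2 $$
is independent of $u$. By Eqs.~\eqref{eq:w0} and \eqref{eq:past}, its limit as $u\to-\infty$ is $-T_1$. In the same way, $\chi_{uu}-\chi_u^2+\Omega_u^2$ is independent of $v$, and it vanishes on $v=0$, where $\chi=w=e^{-u}$.
\end{proof}

\subsection{The quasi--local mass}
We use $r:=\frac12\log w$ as a coordinate on each ingoing ray, i.e., $\partial_r:=r_u^{-1}\partial_u$. Note that $\partial_r$ and $\partial_v$ do not commute. We define
\begin{equation}
\label{eq:defs}
h:=\rho_r,\qquad G:=\rho_v,\qquad E:=-\frac{\Theta}{\chi_u},\qquad \mu:=wE-\chi_v,\qquad S:=\frac{\mu+G+\frac12hE}{w-1}.
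\end{equation}
Then $E>0$ and $2w+h=\chi_r>0$. As $u\to-\infty$, we have $h,h_r,G\to0$ and $E\to1$, locally uniformly in $v$. In these variables the problem splits into equations along ingoing rays and transport equations along outgoing rays, much as in Christodoulou's treatment of the self--gravitating scalar field \cite{Chr}.

\begin{lemma}
\label{lem:system}
Along ingoing rays we have
\begin{equation}
\label{eq:radial}
\frac{E_r}{E}=\frac{h^2+2h}{2w+h},\qquad \mu_r=\frac{E(w-1)h^2}{2w+h},\qquad G_r=-S,\qquad (r_v)_r=kS,
\end{equation}
and along outgoing rays,
\begin{equation}
\label{eq:transport}
2r_v=E-\frac{\mu+G}{w},\qquad h_v=-S(1+kh),\qquad \mu_v=T_1+\Big(1-\frac1w\Big)(G^2+2G\mu)-\frac{\mu^2}{w}.
\end{equation}
Furthermore, $R=8wS/(E(2w+h))$.
\end{lemma}

\begin{proof}
The first constraint in Eq.~\eqref{eq:constr} gives
$$ \frac{E_r}{E}=(2\chi_r-4w+2)-\Big(\chi_r-\frac{4w(w-1)}{\chi_r}\Big), $$
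and inserting $\chi_r=2w+h$ yields the first identity. The second one follows from this and $(\chi_v)_r=-\Theta/r_u=E(2w+h)$. By definition, $w_v=\chi_v-G=wE-\mu-G$, which is the equation for $r_v$ and shows that
$$ E(2w+h)-2w_v=2(w-1)S. $$
Dividing the formula \eqref{eq:R} for $\rho_{uv}$ by $r_u$, we now obtain $G_r=-S$ and the expression for $R$. Consequently,
$$ (r_v)_r=\frac{E(2w+h)+S-2w_v}{2w}=kS,\qquad h_v=G_r-h\,(r_v)_r=-S(1+kh). $$
Finally, $E_v=E(2G+w_v/w-E)$ by Eq.~\eqref{eq:semi}, and the second constraint reads $\chi_{vv}=w_v^2/w+2w_vG+G^2-T_1$. This implies
$$ \mu_v=T_1+2G(wE-w_v)-G^2-\frac{(wE-w_v)^2}{w}, $$
and it remains to insert $wE-w_v=\mu+G$.
\end{proof}

Since $(\Omega')_r=\Omega'/(w-1)=(w(w-1))^{-1/2}$, integration from past null infinity gives
\begin{equation}
\label{eq:EG}
\log E=-\int_r^\infty\frac{h^2+2h}{2w+h}\,dr',\qquad \Omega'G=\int_r^\infty\frac{\mu+\frac12hE}{\sqrt{w(w-1)}}\,dr'.
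\end{equation}

\begin{corollary}
\label{cor:pos}
In $\mc D$ we have $E\leq e^{1/w}$ and $\mu\geq0$. If $v\geq L$, then $\mu>0$.
\end{corollary}

\begin{proof}
The first integrand in Eq.~\eqref{eq:EG} is negative only if $-2<h<0$. In this case $\frac{2+h}{2w+h}\leq\frac1w$, so the integrand is always at least $-2/w=-2e^{-2r}$. This proves the bound for $E$. On $v=0$ we have $h=0$ and $E=1$. Hence, $\mu=w-w_v-G$ is constant there, and it equals its limit $M_0$ as $u\to-\infty$. The last equation in \eqref{eq:transport} has the form $\mu_v\geq T_1+b\mu$ with a continuous function $b$, and the claim follows.
\end{proof}

\subsection{Escaping rays}
We come to the inequality that governs the endpoint. Set
$$ A:=\chi-\Omega. $$
In the modified model of \cite{BC}, \cite{deAlwis} this function is a free wave. In our case Eq.~\eqref{eq:semi} and Eq.~\eqref{eq:alpha} give
\begin{equation}
\label{eq:A}
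A_{uv}=(\gamma-1)\Theta=e^{2A}\Psi(w),\qquad \Psi=\tfrac12\coth\alpha\,\exp\big(-4\alpha-1-e^{-2\alpha}\big).
\end{equation}
The point is that $\Psi$ is positive and \emph{decreasing}.

\begin{lemma}
\label{lem:convex}
In $\mc D$ we have
\begin{equation}
\label{eq:Av}
A_v=\frac12+\int_{-\infty}^u(\gamma-1)\Theta\,du'\geq\frac12.
\end{equation}
At every point of $\mc D$ with $v\geq L$ and $\Omega_v\geq0$ we have
\begin{equation}
\label{eq:convex}
\Omega_{vv}\geq\tfrac14+\Omega_v.
\end{equation}
\end{lemma}

\begin{proof}
Expanding $\Omega'$ in powers of $1/w$, we find $A=\frac12(v-u+\omega)+a(1/w)$ with a function $a$ that is smooth near zero. Thus, $A_v\to\frac12$ and $A_{vv}\to0$ as $u\to-\infty$, and Eq.~\eqref{eq:Av} follows. Furthermore, Eq.~\eqref{eq:A} implies
$$ \partial_u(A_v^2-A_{vv})=-e^{2A}\Psi'(w)\,w_v. $$
Suppose that $\Omega_v(u,v)\geq0$. Since $\Omega_{uv}<0$, we have $w_v(u',v)\geq0$ for all $u'\leq u$. Integration yields $A_v^2-A_{vv}\geq\frac14$ at $(u,v)$. For $v\geq L$, Eq.~\eqref{eq:constr} now gives
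$$ \Omega_{vv}=\chi_{vv}-A_{vv}=A_v^2-A_{vv}+2A_v\Omega_v\geq\tfrac14+\Omega_v. \qedhere $$
\end{proof}

\begin{definition}
An outgoing ray \emph{escapes} if it contains a point of $\mc D$ with $v\geq L$ and $\Omega_v\geq0$. A profile of duration $L$ \emph{forms a black hole} if there exists a point $(u,L)\in\mc D$ whose outgoing ray does not escape.
\end{definition}

On an escaping ray, Eq.~\eqref{eq:convex} shows that $\Omega_v>0$ at all later times. By Lemma \ref{lem:cont} and $\Omega_u<0$, such a ray remains in $\mc D$ for all $v$. Rays with very negative $u$ escape and $\Omega_{uv}<0$. Consequently, the escaping rays form an open interval $(-\infty,u_E)$. If a black hole forms, then $(u_E,L)\in\mc D$ and $\Omega_v(u_E,v)<0$ for $v\geq L$, as long as this ray stays in $\mc D$.

\begin{lemma}
\label{lem:bh}
An outgoing ray does not escape if it contains a point with $v\geq L$ and $\chi_v\leq0$. Furthermore, the profile $T=M\delta_0$ (with $L=0$) forms a black hole for every $M>0$.
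\end{lemma}

\begin{proof}
For $v\geq L$ the second constraint can be written as
\begin{equation}
\label{eq:chivv}
\chi_{vv}=A_v(2\chi_v-A_v).
\end{equation}
Hence, the condition $\chi_v\leq0$ persists along the ray, and it implies $\Omega_v=\chi_v-A_v\leq-\frac12$.

Now let $T=M\delta_0$. On $v=0$ we have $\Omega_v=w\Omega'-M$, because both sides have the $r$--derivative $2w\gamma$ and equal $w-M-\frac12+o(1)$ as $u\to-\infty$. Thus, there exist $u_1<0$ and $\varepsilon>0$ such that $\Omega_v(u_1,v)<-\frac M2$ for $v\in[0,\varepsilon]$. The same inequality holds for $u>u_1$ within $\mc D$. If $u$ is so close to zero that $\Omega(u,0)<\frac12M\varepsilon$, then the ray leaves $\mc D$ before $v=\varepsilon$.
\end{proof}

The first assertion is related to the quantum trapped surfaces of \cite{Wall}, with $\chi$ in the role of the generalized entropy.

\section{The endpoint of the evaporation}
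\label{sec:end}

Throughout this section we assume that a black hole forms. For the application in Sec.~\ref{sec:univ} we need estimates which do not involve the initial mass. Therefore, we start from an arbitrary ingoing ray.

\begin{definition}
Let $K\geq2$. The ray $v=v_1\geq L$ is \emph{$K$--regular} if $(u_E,v_1)\in\mc D$,
$$ 1+\tfrac1K\leq w(u_E,v_1)\leq K,\qquad \mu(u_E,v_1)\leq K, $$
and if $|h|\leq K$ and $2w+h\geq\frac1K$ at all points $(u,v_1)$ with $u\leq u_E$.
\end{definition}

Since $h\to0$ as $u\to-\infty$, the ray $v=L$ is always $K$--regular for some $K$. We fix a $K$--regular ray $v=v_1$. \emph{In this section all implicit constants depend only on $K$.}

We set $t:=v-v_1$ and label the outgoing rays by $x:=r(u,v_1)$. Note that $x$ is a decreasing function of $u$. The ray $u=u_E$ has a label $x_E\simeq1$, and
$$ \mc P:=\{x>x_E,\ t\geq0\}\subset\mc D. $$
With $\vartheta:=-\Theta/r_u(u,v_1)>0$, Eqs.~\eqref{eq:semi} and \eqref{eq:defs} become
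\begin{equation}
\label{eq:x}
\chi_{xv}=\vartheta,\qquad \Omega_{xv}=\gamma\vartheta,\qquad \vartheta=E\chi_x.
\end{equation}

\subsection{The apparent horizon}

\begin{lemma}
\label{lem:basic}
At all points of $\mc D$ with $x\geq x_E$ and $t\geq0$ we have
$$ \vartheta\lesssim\chi_x\lesssim\Omega_x,\qquad 0\leq A_v-\frac12\lesssim\frac1w,\qquad \vartheta\simeq e^{2x+t}\exp\int_0^t(2A_v-1)\,dt'. $$
\end{lemma}

\begin{proof}
At $t=0$ we have $w=e^{2x}$, $\chi_x=2w+h\simeq w$, and $\Omega_x=2w\Omega'\simeq w$. Furthermore, $E\simeq1$ by Eq.~\eqref{eq:EG} and thus, $\vartheta\simeq e^{2x}$. Since $\gamma>1$, Eq.~\eqref{eq:x} shows that the inequality $\chi_x\lesssim\Omega_x$ persists for $t>0$, and $\vartheta\lesssim\chi_x$ by Corollary \ref{cor:pos}. From Eqs.~\eqref{eq:Av} and \eqref{eq:elem} we infer
$$ A_v-\frac12=\int_x^\infty(\gamma-1)\vartheta\,dx'\lesssim\int_w^\infty(\gamma-1)\Omega'\,dw'\leq\frac1w. $$
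The last assertion follows from $\Theta=e^{2A}we^{2\Omega-2w}\simeq e^{2A}$.
\end{proof}

Let $t_E\in(0,\infty]$ be the time at which the ray $x=x_E$ leaves $\mc D$. For $0\leq t<t_E$ the function $\Omega_v(\cdot,t)$ is negative at $x_E$, positive for large $x$, and has a positive derivative. Its unique zero $x_A(t)>x_E$ is smooth in $t$ and describes the apparent horizon. We write $w_A(t):=w(x_A(t),t)$.

\begin{lemma}
\label{lem:horizon}
We have $t_E\lesssim1$. The functions $x_A$ and $w_A$ have negative derivatives, and
$$ x_A(t)\to x_E,\qquad w_A(t)\to1,\qquad \Omega(x_E,t)\to0 $$
as $t\to t_E-$. Moreover,
\begin{equation}
\label{eq:gamma}
\gamma\lesssim1+|t-t_E|^{-5/6}\quad\mbox{in }\mc P.
\end{equation}
\end{lemma}

\begin{proof}
At $(x_E,0)$ we have $\Omega_v=wE-\mu-A_v\geq-C$, and $\Omega_{xv}\gtrsim e^{2x}$. Hence, $x_A(0)\lesssim1$ and $w_A(0)\lesssim1$. We differentiate the relation $\Omega_v(x_A(t),t)=0$ and use Lemmas \ref{lem:convex} and \ref{lem:basic} to obtain
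\begin{equation}
\label{eq:xA}
-x_A'=\frac{\Omega_{vv}}{\gamma\vartheta}\geq\frac1{4\gamma\vartheta},\qquad -w_A'=\frac{\Omega_x}{\Omega'}\,\frac{\Omega_{vv}}{\gamma\vartheta}\geq\frac{\Omega_x}{4k\vartheta}\gtrsim1.
\end{equation}
Since $w_A>1$, this proves $t_E\lesssim1$. The function $\Omega(x_E,\cdot)$ is decreasing, and by Lemma \ref{lem:cont} its limit at $t_E$ is zero.

Suppose that $x_A(t)\to x_\infty>x_E$. The rays with $x_E<x<x_\infty$ satisfy $\Omega_v<0$ for $0\leq t\leq t_E$. Thus, $\Omega(x,t_E)\leq\Omega(x,t)$ for $t<t_E$, and by letting first $x\to x_E$ and then $t\to t_E$ we see that $\Omega(x,t_E)\to0$ as $x\to x_E$. On the other hand, fix $x_1\in(x_E,x_\infty)$. There exists an $\varepsilon>0$ such that $\Omega_v(x_1,t)\leq-\varepsilon$ for $t\in[t_E,t_E+\varepsilon]$, and the same holds for all $x\in(x_E,x_1)$. This forces $\Omega(x,t_E+\varepsilon)<0$ for $x$ close to $x_E$, a contradiction. Hence, $x_A(t)\to x_E$. Since $\Omega(x_A(t),t)\leq\Omega(x_A(t),t')$ for $t'<t$, we also obtain $w_A(t)\to1$.

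It remains to prove Eq.~\eqref{eq:gamma}. By what we have just shown, $\Omega_v(x,t_E)\geq0$ for all $x>x_E$. Eq.~\eqref{eq:convex} therefore gives
\begin{equation}
\label{eq:after}
\Omega(x,t)\geq\tfrac14\big(e^{t-t_E}-1-(t-t_E)\big)\geq\tfrac18(t-t_E)^2,\qquad x>x_E,\ t\geq t_E.
\end{equation}
Now let $\tau:=t_E-t>0$. In the bounded region $x_E\leq x\leq x_A(0)$, $0\leq t<t_E$, we have $\vartheta\simeq1$. The second inequality in Eq.~\eqref{eq:xA} yields $w_A-1\gtrsim\tau$, so that $1/\gamma\geq\Omega'\gtrsim\tau^{1/2}$ on the apparent horizon. The first inequality then yields $x_A-x_E\gtrsim\tau^{3/2}$. Consequently,
$$ -\Omega_v(x_E,t)=\int_{x_E}^{x_A(t)}\gamma\vartheta\,dx\gtrsim\tau^{3/2},\qquad \Omega(x,t)\geq\Omega(x_E,t)\gtrsim\tau^{5/2}. $$
In both cases the claim follows from $\gamma\lesssim1+\Omega^{-1/3}$.
\end{proof}

\subsection{Bounds up to the last ray}
The singularity in Eq.~\eqref{eq:gamma} is integrable. As we show next, this implies that the rays which pass close to the endpoint suffer only a bounded distortion.

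\begin{proposition}
\label{prop:bounds}
In $\mc P$ we have
\begin{gather}
\label{eq:b1}
w\simeq\vartheta\simeq\chi_x\simeq\Omega_x\simeq e^{2x+t},\qquad r_x\simeq\frac1{\Omega'},\qquad 2w+h\simeq w\Omega',\\
\label{eq:b2}
|h|\lesssim1,\qquad \mu\lesssim1+r,\qquad |E-1|\lesssim\frac1w,\qquad \Omega'|G|\lesssim\frac{1+r}{w}.
\end{gather}
The functions $w$ and $\rho$ extend continuously to $\overline{\mc P}$. Away from the point $(x_E,t_E)$ the extensions are of class $C^1$ and $w>1$.
\end{proposition}

\begin{proof}
Lemma \ref{lem:basic} and Eq.~\eqref{eq:x} give the lower bounds for $\vartheta$, $\chi_x$, and $\Omega_x$. By Eq.~\eqref{eq:after} and $t_E\lesssim1$ we have $1+\Omega\gtrsim e^t$ in $\mc P$. Integrating the lower bound for $\Omega_x$, we conclude that $w\gtrsim e^{2x+t}$. Hence, $\int_0^\infty(2A_v-1)\,dt\lesssim1$ and $\vartheta\simeq e^{2x+t}$. The upper bounds for $\chi_x$ and $\Omega_x$ follow from Eqs.~\eqref{eq:x} and \eqref{eq:gamma}. By Eq.~\eqref{eq:chivv} we have $\chi_{vv}\leq2A_v\chi_v$, and $\chi_v\leq wE\lesssim e^{2x}$ at $t=0$. Thus, $\Omega_v\leq\chi_v\lesssim e^{2x+t}$, which gives the upper bound for $w$. The remaining relations in \eqref{eq:b1} follow from $r_x=\Omega_x/(2w\Omega')$ and $2w+h=\chi_x/r_x$.

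Since $\chi_x$ and $\Omega_x$ are locally bounded, $\chi$ and $\Omega$ extend continuously to $\overline{\mc P}$, and so does $\vartheta$. By Eq.~\eqref{eq:gamma}, $\Omega$ vanishes only at $(x_E,t_E)$. If we integrate Eq.~\eqref{eq:x} with respect to $t$, then Eq.~\eqref{eq:gamma} and dominated convergence show that $\chi_x$ and $\Omega_x$ are continuous on $\overline{\mc P}$. Integration with respect to $x$ shows that $\chi_v$ and $\Omega_v$ are continuous away from $(x_E,t_E)$. This proves the last two assertions.

Next, $\rho=A-(w-\Omega)$ implies
$$ h=\frac{A_x}{r_x}-2w(1-\Omega'),\qquad 0\leq2w(1-\Omega')\leq2. $$
In particular, $|A_x|\lesssim1$ at $t=0$. Furthermore, $|A_{xv}|=(\gamma-1)\vartheta\lesssim\gamma/w\lesssim\gamma e^{-t}$, which is integrable by Eq.~\eqref{eq:gamma}. Thus, $|A_x|\lesssim1$ in $\mc P$, and $|h|\lesssim1$ because $r_x\gtrsim1$.

Eq.~\eqref{eq:radial} now gives $0\leq\mu_r\lesssim1$. For $t<t_E$ we have $\chi_v=A_v>0$ on the apparent horizon and hence, $\mu\leq wE\lesssim1$ there. For $t>t_E$, Eq.~\eqref{eq:convex} shows that $\Omega_v-\Omega\geq-\Omega(x,t_E)$. Letting $x\to x_E$, we obtain $\chi_v\geq\Omega_v\geq\Omega$ on the last ray and therefore, $\mu\leq we^{1/w}-\Omega\lesssim1+r$ there. In both cases the bound for $\mu$ follows by integrating $\mu_r$, and it extends to $t=t_E$ by continuity. The bounds for $E$ and $G$ are then immediate from Eq.~\eqref{eq:EG}.
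\end{proof}

\subsection{Future null infinity}

\begin{proposition}
\label{prop:scri}
The limits
$$ y:=\lim_{v\to\infty}(v-2r),\qquad H:=\lim_{v\to\infty}h,\qquad \MB:=\lim_{v\to\infty}\mu $$
exist uniformly for $u\leq u_E$, and $R\to0$ uniformly. The function $u\mapsto y$ is an increasing $C^2$--diffeomorphism from $(-\infty,u_E]$ onto an interval $(-\infty,y_E]$ with $y_E<\infty$, and
\begin{equation}
\label{eq:scri}
\lim_{v\to\infty}e^{2\rho}=y',\qquad H=-\frac{y''}{(y')^2},\qquad \frac{d\MB}{dy}=-\frac{H^2}4.
\end{equation}
In terms of the label $x$ we have $-y_x\simeq1$, $|H|\lesssim1$, and $\MB\gtrsim\mu(x,0)$.
\end{proposition}

\begin{proof}
For $t\geq t_E+1$ we have $\Omega'\simeq1$ by Eq.~\eqref{eq:after}. Lemma \ref{lem:system} and Proposition \ref{prop:bounds} then give
$$ |2r_v-1|+|h_v|+|\mu_v|+|\rho_v|+|R|\lesssim\frac{(1+r)^2}{w}\lesssim e^{-t/2}. $$
Thus, $v-2r$, $h$, $\mu$, and $\rho$ converge uniformly, $R\to0$, and $y=v_1-2x+O(1)$. By the definition of $E$,
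$$ -2r_u=\frac{2w}{E(2w+h)}\,e^{2\rho}. $$
Hence, $r_u$ converges locally uniformly, and so do $\rho_u=hr_u$ and $\mu_u=\mu_rr_u$. Since $E\to1$ and $\mu_r\to\frac12H^2$, we obtain $y\in C^2$ and Eq.~\eqref{eq:scri}. The bounds for $y_x$ and $H$ follow from those for $r_x$ and $h$. Finally, in all of $\mc P$, Eqs.~\eqref{eq:transport} and \eqref{eq:b2} imply
$$ \frac{\mu_v}{\mu}\geq2(\Omega')^2G-\frac\mu w\geq-Ce^{-t/2}, $$
which gives the lower bound for $\MB$.
\end{proof}

According to Eq.~\eqref{eq:scri}, the metric tends to $-dy\,dv$, so $y$ is the affine parameter of future null infinity. We call $F:=\frac14H^2$ the \emph{flux}.

\begin{remark}
Let us check that $\MB$ and $F$ are the quantities used in \cite{ATV}, \cite{APR1}, \cite{APR2}. By Eq.~\eqref{eq:EG} and dominated convergence,
$$ w(1-E)\to I(y):=\frac14\int_{-\infty}^y(H^2+2H)(\bar y)\,e^{\bar y-y}\,d\bar y $$
as $v\to\infty$. Therefore, $w-w_v=w(1-E)+\mu+G\to B:=I+\MB$, and integration gives $w=e^{v-y}+B+o(1)$. From $I+\frac{dI}{dy}=\frac14(H^2+2H)$ and Eq.~\eqref{eq:scri} we obtain
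$$ \MB=\frac{dB}{dy}+B+\frac12\frac{y''}{(y')^2},\qquad F=\frac14\Big[\frac{y''}{(y')^2}\Big]^2. $$
These are the definitions in \cite{ATV}, since $N\hbar/24=\frac12$ in our units.
\end{remark}

We can now settle the conjectures (a), (b), and (c).

\begin{theorem}[Regularity of the last ray and positivity of the Bondi mass]
\label{thm:end}
Suppose that a profile of duration $L$ forms a black hole. Then there exists a point $(u_E,v_E)$ with $L<v_E<\infty$ such that the following holds.
\begin{enumerate}
\item The maximal development contains $(-\infty,u_E)\times[0,\infty)$, but no point with $u\geq u_E$ and $v\geq v_E$. For $v\geq L$ the apparent horizon is a timelike curve which ends at $(u_E,v_E)$. Along this curve $w$ decreases to $1$ and $R\to\infty$.
\item The metric and $w$ extend as $C^1$ functions to the last ray $\{u=u_E,\ v>v_E\}$, and $w>1$ there. The curvature extends continuously to the last ray and tends to zero along it.
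\item The metric is asymptotically flat as $v\to\infty$ in the sense of Proposition \ref{prop:scri}, and the affine parameter of future null infinity has a finite value $y_E$ on the last ray.
\item The flux $F$ is bounded and continuous on $(-\infty,y_E]$, and $\MB(y)\geq\MB(y_E)>0$ for all $y\leq y_E$.
\end{enumerate}
\end{theorem}

\begin{proof}
We choose $v_1=L$ and set $v_E:=v_1+t_E$. The first statement follows from Lemma \ref{lem:horizon}. Indeed, $x_A'<0$ means that $u$ increases with $v$ along the apparent horizon, and $R=4w/(w-1)$ there by Eq.~\eqref{eq:R}. Since Eq.~\eqref{eq:R} expresses $R$ through first derivatives, the remaining statements follow from Propositions \ref{prop:bounds} and \ref{prop:scri} and Corollary \ref{cor:pos}.
\end{proof}

\section{Universality}
\label{sec:univ}

\subsection{Known results}
Universality was discovered numerically in \cite{APR1}, \cite{APR2} for shock waves and for a family of smooth pulses. On the analytic side, Ori \cite{Ori} constructed an approximate solution which is valid as long as the black hole is large, and Dori and Ori \cite{DO} used it to compute the first correction to the Hawking flux in powers of $1/\MB$. At late times this correction does not involve the initial mass, in accordance with (d). These are formal expansions, and they do not apply to the final stage where $\MB$ is of order one. Instead of approximating a single solution, we will estimate the difference of two exact solutions.

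\subsection{Comoving coordinates}
We fix $L>0$, which is no restriction since a profile of duration $L$ also has any longer duration. The position of the black hole will be marked by the curve $\chi_v=0$. Since $\chi_{uv}<0$, each ingoing ray contains at most one point $(u_*(v),v)$ of this curve. We set
$$ W(v):=w(u_*(v),v),\qquad z:=r-\tfrac12\log W, $$
so that $w=We^{2z}$, and the region $\chi_v\geq0$ is given by $z\geq0$.

\begin{lemma}
\label{lem:start}
If $M$ is sufficiently large in terms of $L$, then $u_*(L)$ exists, $W(L)=M+O(1)$ with a constant depending only on $L$, and
$$ -3\leq h\leq1,\qquad |h_r|\leq1\qquad\mbox{for }v=L,\ z\geq0. $$
In particular, a black hole forms.
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:past} with $\ell=L$. For $v=L$ and $s\geq\frac M2$ it gives $w=s+O(1)$ and $\chi_v=s-M+O(1)$. This proves the claims about $u_*$ and $W$, and Lemma \ref{lem:bh} applies. With $p:=P(L)\geq0$ we have $2\rho=\omega+\log(s+p)-\log w$ and $\partial_r=(2w/w_s)\partial_s$. Thus, Eq.~\eqref{eq:past} yields
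$$ h=-\frac{p}{s+p}+O(M^{-1}),\qquad h_r=\frac{2sp}{(s+p)^2}+O(M^{-1}). \qedhere $$
\end{proof}

On the curve $\chi_v=0$ we have $w_v=-G$ and $A_v=-\Omega_v=\Omega'G$. Hence, for $v\geq L$, Eq.~\eqref{eq:chivv} gives
\begin{equation}
\label{eq:W}
u_*'=-\frac{A_v^2}{\Theta}<0,\qquad W'=\Big[-G+\frac{2(w-1)}{E(2w+h)}\,G^2\Big]_{z=0}.
\end{equation}
The sign of $u_*'$ is important. It means that an outgoing ray in the region $z\geq0$ stays in this region when it is followed backwards to $v=L$. Consequently, no boundary condition is needed at $z=0$.

\emph{From now on all implicit constants are absolute, unless stated otherwise.}

\begin{proposition}
\label{prop:slow}
Let $W_1$ be a sufficiently large absolute constant and let $M$ be sufficiently large in terms of $L$ and $W_1$. Then $u_*$ extends to an interval $[L,v_1]$ with $W(v_1)=W_1$. For $L\leq v\leq v_1$ and $z\geq0$ we have $-3\leq h\leq1$, $|h_r|\lesssim1$, and
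\begin{equation}
\label{eq:slow}
W'=-\tfrac14+O(W^{-1}),\qquad r_v=\tfrac12(1-e^{-2z})+O(W^{-1}),\qquad S=e^{-2z}+O(W^{-1}),
\end{equation}
with constants independent of $W_1$. The ray $v=v_1$ is $K$--regular with $K$ depending only on $W_1$, and $\mu\geq1$ on it for $z\geq0$.
\end{proposition}

\begin{proof}
Consider an interval starting at $L$ on which $u_*$ exists, $W\geq W_1$, and $|h|\leq4$ for $z\geq0$. Eq.~\eqref{eq:EG} gives $E=1+O(1/w)$. Since $\mu=wE$ at $z=0$, we have
\begin{equation}
\label{eq:mu}
\mu=WE|_{z=0}+\int_0^z\frac{E(w-1)h^2}{2w+h}\,dz'.
\end{equation}
Thus, $W-C\leq\mu\leq W+C(1+z)$, and Eq.~\eqref{eq:EG} yields
$$ G=\frac{W}{2w}+O\Big(\frac{1+z}{w}\Big)=\tfrac12e^{-2z}+O(W^{-1}). $$
Inserting this into Eqs.~\eqref{eq:defs}, \eqref{eq:transport}, and \eqref{eq:W}, we obtain Eq.~\eqref{eq:slow} as well as $S\geq W/(2w)$. Since $S>0$ and $\frac12<k<1$, the equation $h_v=-S(1+kh)$ preserves the interval $[-3,1]$. This improves the assumed bound on $h$.

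The supremum of $|h|$ over $z\geq0$ is continuous in $v$, because $h\to0$ locally uniformly as $u\to-\infty$. Furthermore, $u_*$ is decreasing and $u_*\geq u_E$ by Lemma \ref{lem:bh}. As long as $W\geq W_1$, Lemma \ref{lem:cont} shows that the curve has an endpoint in $\mc D$, and it can be continued by the implicit function theorem. Hence, the above estimates hold until $W=W_1$, which happens in finite time.

For the derivative, Lemma \ref{lem:system} gives
$$ (h_r)_v=(h_v)_r-(r_v)_rh_r=-2kSh_r-S_r(1+kh)-\frac{Sh}{w}. $$
By Eq.~\eqref{eq:radial} we have $((w-1)S)_r=O(1+|h_r|)$. Together with $1/w\leq2S/W$, this implies $|S_r|\lesssim S(1+|h_r|/W)$ and
$$ (h_r)_v=-S\big[(2+O(W^{-1}))h_r+O(1)\big]. $$
Thus, $|h_r|$ decreases along an outgoing ray whenever it exceeds an absolute constant.

Finally, $r_v>0$ for $z\geq1$, so these rays escape. Therefore, $0\leq z<1$ at $(u_E,v_1)$, and the statements about the ray $v=v_1$ follow from the bounds for $h$ and $\mu$.
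\end{proof}

\subsection{Contraction in a weighted norm}
For $v\geq L$ the equations are invariant under translations of $v$. Two black holes of different mass can therefore only approach each other up to a time shift. We remove this freedom by using $\sigma:=-4W$ as the time variable. In the coordinates $(\sigma,z)$, the equation for $h$ reads
\begin{equation}
\label{eq:h}
\partial_\sigma h+b\,\partial_zh=-\beta(1+kh),\qquad b:=\frac{r_v}{-4W'}+\frac1{8W},\qquad \beta:=\frac{S}{-4W'}.
\end{equation}
This is a closed equation, since Eqs.~\eqref{eq:EG}, \eqref{eq:W}, and \eqref{eq:mu} express all coefficients in terms of $W$ and $h(\sigma,\cdot)$.

Let us motivate the choice of norm. The damping $\beta\approx e^{-2z}$ is the red--shift effect, whose use as a stabilizing mechanism is familiar from \cite{DR}. It acts only near the horizon. Far away, $h$ merely stores the radiation that has been emitted so far, and differences do not decay in $L^\infty$. However, this radiation moves outwards with speed $b\approx\frac12$, and a decaying weight turns the motion into decay. On the other hand, the norm must control the integrals in Eq.~\eqref{eq:EG}, so the weight has to decay more slowly than $e^{-2z}$. This leads to
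$$ \|f\|:=\sup_{z\geq0}e^{-z}|f(z)|. $$
In what follows we consider two solutions as in Proposition \ref{prop:slow} and mark the second one by a tilde.

\begin{proposition}
\label{prop:contr}
Set $W_0:=\min\{W(L),\tilde W(L)\}$. If $W_1$ is a sufficiently large absolute constant, then at each $W\in[W_1,W_0]$,
$$ \|h-\tilde h\|\leq4e^{-(W_0-W)},\qquad \|\mu-\tilde\mu\|\lesssim\|h-\tilde h\|. $$
\end{proposition}

\begin{proof}
Let $d(\sigma):=\|h(\sigma,\cdot)-\tilde h(\sigma,\cdot)\|\leq4$. At equal values of $(\sigma,z)$ both solutions have the same $w=We^{2z}$. From Eqs.~\eqref{eq:EG}, \eqref{eq:mu}, and \eqref{eq:defs} we successively obtain
$$ |E-\tilde E|\lesssim\frac{d\,e^z}{w},\qquad |\mu-\tilde\mu|\lesssim d\,e^z,\qquad |G-\tilde G|+|S-\tilde S|\lesssim\frac{d\,e^z}{w}. $$
Since $e^z/w\leq1/W$, Eqs.~\eqref{eq:transport} and \eqref{eq:W} show that the values of $r_v$ and $W'$ for the two solutions differ by $O(d/W)$. Consequently, $|b-\tilde b|+|\beta-\tilde\beta|\lesssim d/W$. The functions $\tilde h$ and $\tilde h_z=\tilde h_r$ are bounded. Hence, by Eq.~\eqref{eq:h}, $f:=e^{-z}(h-\tilde h)$ satisfies
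$$ \partial_\sigma f+b\,\partial_zf=-(b+k\beta)f+O(d/W), $$
and Eq.~\eqref{eq:slow} gives
$$ b+k\beta=\tfrac12(1+e^{-2z})+O(W^{-1}). $$
We choose $W_1$ so large that $b+k\beta\geq\frac38$ and that the error term is at most $d/8$ in absolute value. The characteristics are the outgoing rays of the first solution, and they can be followed backwards to $\sigma_0:=-4W_0$ within $z\geq0$. This yields
$$ d(\sigma)\leq4e^{-\frac38(\sigma-\sigma_0)}+\frac18\int_{\sigma_0}^\sigma e^{-\frac38(\sigma-\sigma')}d(\sigma')\,d\sigma', $$
and Gronwall's inequality implies $d(\sigma)\leq4e^{-\frac14(\sigma-\sigma_0)}$.
\end{proof}

\subsection{The final stage}
We now fix $W_1$, so that $K$ and the constants of Sec.~\ref{sec:end} become absolute. For each of the two solutions we use the coordinates $(x,t)$ that belong to its own ray $W=W_1$. At $t=0$ we have $x=z+\frac12\log W_1$ for both. Lemma \ref{lem:start} and Proposition \ref{prop:contr} show that
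\begin{equation}
\label{eq:close}
|h-\tilde h|+|\mu-\tilde\mu|\leq\varepsilon e^x\quad\mbox{at }t=0,\qquad \varepsilon:=C(L)\,e^{-\min\{M,\tilde M\}}.
\end{equation}
We regard $Y:=y-v_1=\lim_{t\to\infty}(t-2r)$, $H$, and $\MB$ as functions of $x$.

\begin{lemma}
\label{lem:final}
For every $\eta\in(0,1]$ there exists a constant $C_\eta$ such that
$$ |Y-\tilde Y|+|H-\tilde H|+|\MB-\tilde M_{\mathrm B}|\leq C_\eta\,\varepsilon e^x\qquad\mbox{for }x\geq x_0:=\max\{x_E,\tilde x_E\}+\eta. $$
Furthermore, $|x_E-\tilde x_E|\lesssim\eta+C_\eta\varepsilon$.
\end{lemma}

\begin{proof}
In the proof of the first assertion, the constants may depend on $\eta$. Set $J:=r_x$. Since $\Omega_x\gtrsim1$ in $\mc P$, we have $\Omega\gtrsim1$ for $x\geq x_0$ and all $t\geq0$. By Proposition \ref{prop:bounds}, both solutions satisfy in this region
$$ w-1\simeq2w+h\simeq w\simeq e^{2x+t},\qquad J\simeq1,\qquad |h|\lesssim1,\qquad \mu+w|G|+w|S|\lesssim1+x+t. $$
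The functions $(r,h,\mu,J)$ solve Eq.~\eqref{eq:transport} with $T_1=0$, together with $J_v=kSJ$. The coefficients $E$ and $G$ are given by Eq.~\eqref{eq:EG} with $dr'=J\,dx'$ and involve only labels $x'\geq x$. We denote differences at equal $(x,t)$ by $\delta$ and set
$$ D(t):=\sup_{x\geq x_0}e^{-x}\big(|\delta r|+|\delta h|+|\delta\mu|+|\delta J|\big). $$
This function is locally bounded, and $D(0)\leq\varepsilon$ because $r=x$ at $t=0$. Using $|\delta w|\lesssim w|\delta r|$ in Eq.~\eqref{eq:EG}, we obtain
$$ |\delta E|\lesssim\frac{e^xD}{w},\qquad |\delta G|+|\delta S|\lesssim\frac{(1+x+t)e^xD}{w}. $$
Inserting this into the transport equations gives
$$ |\delta r_v|+|\delta h_v|+|\delta\mu_v|+|\delta J_v|\lesssim\frac{(1+x+t)^2}{w}\,e^xD\lesssim e^{-t/2}e^xD. $$
By Gronwall's inequality, $D(t)\lesssim\varepsilon$ for all $t\geq0$, and the first assertion follows as $t\to\infty$.

For the second assertion we may assume $x_E\geq\tilde x_E$. Recall that $\Omega(x_E,t_E)=0$ and that $x_0,t_E\lesssim1$ with absolute constants. The bounds \eqref{eq:b1} for $\tilde\Omega_x$ and $\Omega_x$ and the estimate for $\delta r$ yield
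$$ x_0-\tilde x_E\lesssim\tilde\Omega(x_0,t_E)\leq\Omega(x_0,t_E)+C_\eta\varepsilon\lesssim\eta+C_\eta\varepsilon, $$
where the implicit constants are absolute.
\end{proof}

This puts us in a position to prove conjecture (d).

\begin{theorem}[Universality of the evaporation]
\label{thm:univ}
There exists a nonincreasing Lipschitz function $\mc M:(-\infty,0]\to(0,\infty)$, of class $C^1$ on $(-\infty,0)$, with the following property. Let $L>0$ and let $(T_n)$ be any sequence of profiles of duration $L$ whose masses $M_n$ tend to infinity. Then $T_n$ forms a black hole for large $n$, and the corresponding Bondi masses and fluxes satisfy
\begin{align*}
M_{\mathrm B,n}(y_{E,n}+\xi)&\to\mc M(\xi)&&\mbox{locally uniformly for }\xi\in(-\infty,0],\\
F_n(y_{E,n}+\xi)&\to-\mc M'(\xi)&&\mbox{locally uniformly for }\xi\in(-\infty,0).
\end{align*}
In particular, the Bondi mass on the last ray converges to the universal constant $\mc M(0)>0$. The evaporation ends at $v_{E,n}=4M_n+O(\log M_n)$.
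\end{theorem}

\begin{proof}
A black hole forms by Lemma \ref{lem:start}. The formula for $v_{E,n}$ follows from $W(L)=M_n+O(1)$, the first relation in Eq.~\eqref{eq:slow}, and $t_E\lesssim1$.

We apply Lemma \ref{lem:final} to the solutions with indices $n$ and $m$. By Eq.~\eqref{eq:close}, $\varepsilon\to0$ as $n,m\to\infty$. Since $\eta$ is arbitrary, $(x_{E,n})$ is a Cauchy sequence, and we denote its limit by $x_\infty$. For the same reason, $Y_n$, $H_n$, and $M_{\mathrm B,n}$ converge locally uniformly on $(x_\infty,\infty)$ to continuous functions.

By Proposition \ref{prop:scri}, we have $-\partial_xY_n\simeq1$ and $|\partial_xM_{\mathrm B,n}|\lesssim1$ on the whole interval $[x_{E,n},\infty)$, uniformly in $n$. Hence, the boundary values $Y_n(x_{E,n})$ and $M_{\mathrm B,n}(x_{E,n})$ converge as well. Let $X_n(\xi)$ be the label of the ray with $y=y_{E,n}+\xi$, i.e.,
$$ Y_n(X_n(\xi))-Y_n(x_{E,n})=\xi\leq0. $$
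The uniform bi--Lipschitz bounds imply that $X_n$ converges locally uniformly on $(-\infty,0]$, and that the limit is larger than $x_\infty$ for $\xi<0$. Consequently, $M_{\mathrm B,n}\circ X_n$ converges locally uniformly on $(-\infty,0]$ to a nonincreasing Lipschitz function $\mc M$. Its derivative $-\frac14(H_n\circ X_n)^2$ converges locally uniformly on $(-\infty,0)$, and the limit must be $\mc M'$. Propositions \ref{prop:scri} and \ref{prop:slow} give $M_{\mathrm B,n}\gtrsim1$ and thus, $\mc M(0)>0$.

Finally, two sequences of profiles, of durations $L$ and $L'$, can be interlaced to a single sequence of duration $\max\{L,L'\}$. This does not change the solutions, their last rays, or their Bondi masses. Therefore, $\mc M$ depends neither on the sequence nor on $L$.
\end{proof}

\end{document}
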